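\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Se}{\mathbb S}
\newcommand{\calC}{\mathcal C}
\newcommand{\Db}{\mathcal D^{\mathrm b}}
\newcommand{\M}{\mathsf M}
\newcommand{\tpi}{\widetilde\pi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\per}{per}

\begin{document}
\title[Cluster equivalence and realizable gradings]
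{Cluster equivalence and gradings realized by autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan proved that two cluster equivalent $\tau_2$-finite complex algebras of
global dimension at most two can be $\ZZ$-graded so that their bounded derived
categories of graded modules become equivalent. We give a short proof, valid
over every algebraically closed field. It rests on two facts: the gradings
that derived categories put on a cluster category are induced by triangle
autoequivalences, and the eigenvalues of an autoequivalence are controlled by
a cluster-tilting object. No $A_\infty$ models, completions or potentials are
needed.
\end{abstract}
\subjclass[2020]{16E35, 16G20, 18G80}
\keywords{Cluster category, graded derived equivalence, cluster-tilting
object, autoequivalence, maximal torus}
\maketitle
\tableofcontents

\section{Introduction}
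The generalized cluster category of an algebra of global dimension at most two
depends only on its derived category, but it does not determine that derived
category. This paper concerns the weaker relation that survives: a derived
equivalence between categories of graded modules.

We work over an algebraically closed field $k$. For a finite-dimensional
algebra $\La$ of global dimension at most two, write $\Se$ for the Serre
functor of $\Db(\La)$ and $\Se_2$ for $\Se[-2]$. The cluster category
$\calC_\La$ of Amiot \cite{Amiot} is the triangulated hull of
$\Db(\La)/\Se_2$. One calls $\La$ \emph{$\tau_2$-finite} if
$\bigoplus_p\Hom(\La,\Se_2^{-p}\La)$ has finite dimension.

Given an equivalence $\calC_{\La_1}\simeq\calC_{\La_2}$, each of the two
derived categories grades the endomorphism algebra of a cluster-tilting
object. Amiot and Oppermann proved a graded derived equivalence under a
compatibility hypothesis, which requires these gradings to combine into a
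$\ZZ^2$-grading \cite[Theorem~8.7]{AO}. Pan removed the hypothesis for
$k=\mathbb C$ \cite[Theorem~1.1]{Pan}. We reprove Pan's theorem, with no
restriction on $k$.

\begin{thm}\label{thm:main}
Suppose that $\La_1$ and $\La_2$ are finite-dimensional $\tau_2$-finite
$k$-algebras of global dimension at most two, and that there is a $k$-linear
triangle equivalence $\calC_{\La_1}\simeq\calC_{\La_2}$. Then, for suitable
$\ZZ$-gradings of $\La_1$ and $\La_2$, there is a $k$-linear triangle
equivalence
\[
 \Db(\gr\La_1)\simeq\Db(\gr\La_2).
\]
\end{thm}

As in \cite{Pan}, the given equivalence need not come from a dg functor or
match the canonical cluster-tilting objects, and the resulting one need not
commute with degree shifts.

Pan's proof passes to Calabi--Yau dg algebras. It identifies two of them by
pseudocompact Morita theory, results of Hua and Keller \cite{HK} and the
noncommutative Mather--Yau theorem \cite{HZ}. It then makes two torus actions
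commute on the bar coalgebra of a minimal $A_\infty$ model, and returns to
derived categories through a theorem of Hanihara \cite{Han}. We use none of
these results, and no result of \cite{Pan} or \cite{AO}.

Our argument stays in the cluster category. The two gradings are actions of
$k^\times$ induced by triangle autoequivalences. On a finite-dimensional
morphism space, the abstract group they generate is already a connected
algebraic group. Hence a conjugation that makes them commute is again induced
by an autoequivalence, and can be absorbed into the given equivalence. This
grades $\La_1$. The category $\Db(\gr\La_1)$ now supplies a third grading, and
the main point is that it is conjugate to the one supplied by $\Db(\La_2)$
(Proposition~\ref{prp:compare}). This follows from two short eigenvalue
computations. On taking degree-zero parts, we find a covering of $\La_2$ as a
tilting subcategory of $\Db(\gr\La_1)$.

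Several ideas are borrowed. Conjugacy of maximal tori is also Pan's means of
making gradings commute \cite[Proposition~4.2]{Pan}, and Rouquier
\cite{Rouquier} used tori of automorphisms to transport gradings along
equivalences. The lifting lemma is a bigraded version of
\cite[Sections~3 and~4]{AOImage}, with essentially the same proof. The final
passage through a tilting subcategory follows the pattern of \cite{AO}.

Section~\ref{sec:prelim} states the standard results that we use.
Section~\ref{sec:lifts} lifts rigid objects to graded derived categories.
The eigenvalue computations occupy Section~\ref{sec:eigen}, and
Section~\ref{sec:compare} applies them to gradings. The theorem is deduced in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
Algebras are finite dimensional, modules are right modules, functors are
$k$-linear, and $D=\Hom_k(-,k)$. For a $\ZZ$-graded algebra $B$, the
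categories of all and of finitely generated graded modules are $\Gr B$ and
$\gr B$, and $M(r)_i=M_{i+r}$. Until Section~\ref{sec:proof}, $\La$ is a
$\tau_2$-finite algebra of global dimension at most two and
$\calC=\calC_\La$.

\subsection{Cluster categories}
The canonical triangle functor $\pi:\Db(\La)\to\calC$ satisfies
\[
 \Hom_\calC(\pi Y,\pi Z)=\bigoplus_{p\in\ZZ}\Hom_{\Db(\La)}(Y,\Se_2^{-p}Z).
\]
We call $p$ the \emph{orbit degree}; it is additive under composition. Put
\[
 T=\pi\La,\qquad J=\End_\calC(T),\qquad
 \M=\Hom_\calC(T,-):\calC\to\operatorname{mod}J.
\]
We need four facts.
\begin{enumerate}[label=(C\arabic*)]
\item With its orbit grading, $J$ is the tensor algebra of the bimodule
$J_1=\Ext^2_\La(D\La,\La)$ over $J_0=\La$ \cite[Proposition~4.7]{Amiot}.
\item The category $\calC$ is Hom-finite and Krull--Schmidt, and
$\Hom(X,X'[2])\cong D\Hom(X',X)$ bifunctorially. Moreover $\M(X[1])=0$ if and
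only if $X\in\add T$ \cite[Theorem~4.10]{Amiot}.
\item Every right $\add T$-approximation $P^0\to X$ lies in a triangle
$P^1\to P^0\to X\to P^1[1]$ with $P^1\in\add T$. The functor $\M$ induces an
equivalence $\calC/[\add T[1]]\simeq\operatorname{mod}J$
\cite[Section~2.1]{KR}.
\item Call $X$ \emph{rigid} if $\Hom(X,X[1])=0$. Two rigid objects with the
same \emph{index} $[P^0]-[P^1]\in K_0(\add T)$ are isomorphic
\cite[Section~2.3]{DK}.
\end{enumerate}

If $\La$ is $\ZZ$-graded, then $-\otimes^{\mathbf L}_\La D\La$ is also the
Serre functor of $\Db(\gr\La)$. Let $\tpi:\Db(\gr\La)\to\calC$ be the
forgetful functor followed by $\pi$. The orbit degree is refined to a
\emph{bidegree} $(p,r)$:
\begin{equation}\label{eq:bidegree}
 \Hom_\calC(\tpi Y,\tpi Z)
 =\bigoplus_{(p,r)\in\ZZ^2}\Hom_{\Db(\gr\La)}(Y,\Se_2^{-p}Z(r)).
\end{equation}
A \emph{lift} of $X\in\calC$ along $\tpi$ is an object $Y$ with a chosen
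isomorphism $\tpi Y\cong X$, and likewise for $\pi$. Results about $\tpi$ are
applied to $\pi$ by giving $\La$ the trivial grading.

\subsection{Actions of autoequivalences on morphisms}
Let $\phi$ be a triangle autoequivalence of $\calC$. A
\emph{$\phi$-structure} on $X$ is an isomorphism $x:\phi X\to X$, and a
\emph{$\phi$-object} is an object with a $\phi$-structure. Shifts and finite
sums of $\phi$-objects are $\phi$-objects. For $\phi$-objects $(X,x)$ and
$(X',x')$, the formula
\[
 \phi_*f=x'\circ\phi(f)\circ x^{-1}
\]
defines a linear automorphism of $\Hom(X,X')$. The operators $\phi_*$ respect
composition and shifts, and send triangles of $\phi$-objects to triangles.
Call $f$ \emph{invariant} if $\phi_*f=f$. If one morphism in a triangle is an
invariant morphism of $\phi$-objects, axiom TR3 gives a $\phi$-structure on
the third object for which all three morphisms are invariant.

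\begin{lem}\label{lem:action}
Let $\La$ be graded and $s,t\in k^\times$. There are a triangle
autoequivalence $\phi$ of $\calC$ and $\phi$-structures on the objects
$\tpi Y$ such that $\phi_*$ is multiplication by $s^pt^r$ on the part of
bidegree $(p,r)$ of every $\Hom(\tpi Y,(\tpi Z)[n])$.
\end{lem}
\begin{proof}
We read this off the definition of the triangulated hull
\cite[Section~5]{KellerOrbit}. Resolve $D\La[-2]$ by a bounded complex
$\Theta$ of finitely generated graded projective bimodules, and put
$S=-\otimes_\La\Theta$. The hull is the perfect derived category of the dg
category whose objects are the bounded complexes of finitely generated
projective modules, with morphism complexes
\[
 \varinjlim_j\ \bigoplus_{i\ge0}\Hom^\bullet_\La(S^iY,S^jZ).
\]
Let $\mathcal B$ be given by the same formula on the complexes of graded
projectives. It contains the generator $\La$, so $\calC=\per\mathcal B$. Its
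morphism complexes are bigraded by $p=i-j$ and the internal degree $r$.
Multiplication by $s^pt^r$ is a dg automorphism of $\mathcal B$ fixing every
object. Take for $\phi$ the induced autoequivalence of $\per\mathcal B$.
\end{proof}

\subsection{Tori and tilting}
We identify a $\ZZ$-grading $\sigma$ of a vector space with the action of
$k^\times$ in which $\sigma(t)$ is multiplication by $t^d$ in degree $d$.

\begin{lem}\label{lem:tori}
Let $\rho,\sigma$ be gradings of a finite-dimensional space $V$. There is a
finite product $g$ of operators of the form $\rho(t)$ or $\sigma(t)$ such
that $g\sigma g^{-1}$ commutes with $\rho$.
\end{lem}
\begin{proof}
The abstract subgroup $K\subseteq\operatorname{GL}(V)$ generated by the tori
$\rho(k^\times)$ and $\sigma(k^\times)$ is closed and connected
\cite[Proposition~2.2]{Borel}. Each of the two tori lies in a maximal torus
of $K$, and maximal tori of $K$ are conjugate in $K$
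\cite[Corollary~11.3]{Borel}.
\end{proof}

The tilting theorem will be used in the following form.

\begin{lem}\label{lem:tilting}
Let $A$ and $B$ be graded algebras of finite global dimension. Suppose that
objects $W_p\in\Db(\gr A)$, $p\in\ZZ$, satisfy:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Hom(W_p,W_q)\cong B_{q-p}$ compatibly with composition, and
$\Hom(W_p,W_q[n])=0$ for $n\ne0$;
\item $\bigoplus_{p,n}\Hom(W_p,Z[n])$ is nonzero and finite dimensional for
every indecomposable $Z\in\Db(\gr A)$.
\end{enumerate}
Then $\Db(\gr B)\simeq\Db(\gr A)$.
\end{lem}
\begin{proof}
The $W_p$ are compact in $\mathcal D(\Gr A)$. By (i) and
\cite[Sections~4.2, 6.1 and~9.2]{KellerDG}, there is a fully faithful
triangle functor $L:\mathcal D(\Gr B)\to\mathcal D(\Gr A)$ with
$L(B(p))\cong W_p$, having a right adjoint $R$. Thus
$H^n(RZ)\cong\bigoplus_p\Hom(W_p,Z[n])$. The functor $L$ sends $\Db(\gr B)$
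into $\Db(\gr A)$ since $B$ has finite global dimension. By (ii), $R$ sends
$\Db(\gr A)$ into $\Db(\gr B)$ and kills no nonzero object of it. For
$Z\in\Db(\gr A)$, the cone of the counit $LRZ\to Z$ is killed by $R$, so it
vanishes.
\end{proof}

\section{Graded lifts of rigid objects}\label{sec:lifts}
Here $\La$ is graded, so that $J$ is $\ZZ^2$-graded. The arguments for (ii)
and (iii) below are adapted from \cite[Sections~3 and~4]{AOImage}.

\begin{lem}\label{lem:lift}
Let $X\in\calC$ be indecomposable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functor $\tpi$ sends indecomposable objects to indecomposable
objects.
\item If the $J$-module $\M X$ admits a $\ZZ^2$-grading, then $X$ lifts along
$\tpi$.
\item If $X$ is rigid, then $X$ lifts along $\tpi$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A finite-dimensional $\ZZ$-graded algebra is local if its degree-zero
part is local \cite[Section~3]{GG}. Apply this twice to $\End(\tpi Y)$, whose
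part of bidegree $(0,0)$ is $\End(Y)$.

(ii) A graded free presentation of $\M X$ is a matrix of homogeneous elements
of $J$. By \eqref{eq:bidegree}, it comes from a morphism between finite sums
of objects $\Se_2^p\La(r)$. The cone $Y$ of this morphism satisfies
$\M\tpi Y\cong\M X$, as $\M(T[1])=0$. By (C3), $X$ is a summand of
$\tpi(Y\oplus\La[1])$. By (i), a summand of $Y\oplus\La[1]$ lifts $X$.

(iii) We grade $M=\M X$, which by (C3) we may assume to be indecomposable.
Put $|(p,r)|=|p|+|r|$, and let $b$ bound $|g|$ for all $g$ with $J_g\ne0$.
Since $k$ is infinite, there is $c=(s,t)\in(k^\times)^2$ such that
\begin{equation}\label{eq:generic}
 c^g:=s^pt^r\ne1\qquad\text{for all }g=(p,r)\text{ with }0<|g|\le2b\dim M.
\end{equation}
Let $\phi$ be given by Lemma~\ref{lem:action}. The indecomposable summands of
$T$ lift by (i), so $\phi$ fixes each of them up to isomorphism. Hence
$\phi X$ is rigid with the same index as $X$, and $X$ has a $\phi$-structure
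by (C4).

The generalized eigenspaces of $\phi_*$ on $M$ satisfy
$M(\lambda)J_g\subseteq M(\lambda c^g)$. As $M$ is indecomposable, any two
eigenvalues are linked by a chain of eigenvalues with successive ratios
$c^{\pm g}$, where $J_g\ne0$. Fix an eigenvalue $\lambda_0$. Every eigenvalue
is then $\lambda_0c^h$ with $|h|\le b(\dim M-1)$. By \eqref{eq:generic}, this
$h$ is unique, and placing $M(\lambda_0c^h)$ in degree $h$ makes $M$ a graded
module. Now apply (ii).
\end{proof}

\section{Eigenvalues of autoequivalences}\label{sec:eigen}
Fix a triangle autoequivalence $\phi$ of $\calC$ and a $\phi$-structure on
$T$. Say that a space on which $\phi_*$ acts has \emph{weight} $\lambda$ if
$\phi_*-\lambda$ is nilpotent on it. A given weight passes to subquotients
and extensions, and weights multiply under tensor products. If $J$ has
weight $1$ and $X$ is a $\phi$-object, then the generalized eigenspaces of
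$\M X$ are $J$-submodules.

We first pass from $\La$ to $J$, and then from $J$ to all morphism spaces.

\begin{lem}\label{lem:base}
Suppose that $\phi_*$ preserves the ideal $J_{>0}$ of positive orbit degree,
and is the identity on $J_0=\La$ and on the socle of the $J$-module
$\M(T[2])$. Then $J$ and $\M(T[2])$ have weight $1$.
\end{lem}
\begin{proof}
We omit $\pi$ from the notation for $\La$-modules and their morphisms. Since
$\phi_*$ fixes $J_0$, the finitely generated projective $\La$-modules inherit
$\phi$-structures for which all $\La$-linear maps between them are invariant.
Put $I=D\La=\Se_2\La[2]$. There is an isomorphism $\theta:T[2]\to I$ in
$\calC$ of orbit degree one. Transport the $\phi$-structure along $\theta$,
obtaining $x:\phi I\to I$.

By Serre duality, $\M I\cong DJ$ as graded $J$-modules. Its degree-zero part
$\Hom_\La(\La,I)$ is the annihilator of $J_{>0}$, so it is stable under
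$\phi_*$ and has the same socle as $\M I$. On this part $\phi_*$ is
$\La$-linear, hence is composition with some $z\in\operatorname{Aut}_\La(I)$.
As $z-1$ kills the socle of $I$, it is nilpotent by Fitting's lemma. For the
next paragraph, replace $x$ by $z^{-1}x$. All $\La$-linear maps from
projectives to $I$ are then invariant.

A projective resolution $0\to P_2\to P_1\to P_0\to I\to0$ gives triangles
\[
 P_2\xrightarrow{d}P_1\xrightarrow{a}\Omega\xrightarrow{\alpha}P_2[1],
 \qquad
 \Omega\xrightarrow{b}P_0\xrightarrow{c}I\xrightarrow{\beta}\Omega[1],
\]
where $d$, $ba$ and $c$ are invariant. Choose a $\phi$-structure on $\Omega$
making $b$ and $\beta$ invariant. Then $b(\phi_*a-a)=0$, so $\phi_*a-a$
factors through $I[-1]\cong T[1]$ and is zero. Thus $(d,a,\phi_*\alpha)$ is
also a triangle, and TR3 gives $u\in\End_\calC(P_2)$ with
\[
 du=d,\qquad \phi_*\alpha=u[1]\,\alpha.
\]
Write $u=\sum_{p\ge0}u_p$ according to orbit degree. Then $du_0=d$, and so
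$u_0=1$, because $d$ is an injective map of modules. Every
$e\in\Ext^2_\La(I,\La)$ has the form $f[2]\,\alpha[1]\,\beta$ with
$f\in\Hom_\La(P_2,\La)$. Therefore
\[
 \phi_*e=f[2]\,u[2]\,\alpha[1]\,\beta\equiv e
\]
modulo terms of positive orbit degree.

For the original structure $x$, this reads $\phi_*e\equiv ez^{-1}$.
Composition with $\theta$ identifies $\Hom_\calC(I,T[2])$ with $J$, commutes
with $\phi_*$, and raises the orbit degree by one. Since $z$ is unipotent,
$J_{>0}/J_{>1}$ has weight $1$. By (C1), $J_{\ge p}=(J_{>0})^p$, so each
$J_{\ge p}/J_{>p}$ with $p\ge1$ is a quotient of a tensor power of
$J_{>0}/J_{>1}$. Hence $J$ has weight $1$. Finally, every nonzero generalized
eigenspace of $\M(T[2])$ is a submodule, so it meets the socle, and its
eigenvalue is $1$.
\end{proof}

For $X\in\calC$ put
\[
 V(X)=\M X\oplus\M(X[1]).
\]
If $X\ne0$ then $V(X)\ne0$, because $\M(X[1])=0$ forces $X\in\add T$.

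\begin{lem}\label{lem:spread}
Suppose that $J$ and $\M(T[2])$ have weight $1$. For every indecomposable
$\phi$-object $X$, the space $V(X)$ has a weight $w(X)$. If $X'$ is another
indecomposable $\phi$-object, then $\Hom(X,X'[n])$ has weight $w(X')/w(X)$
for all $n\in\ZZ$.
\end{lem}
\begin{proof}
Let $P\in\add T$ be a $\phi$-object such that $\M P$ has weight $\lambda$.
Composition gives an equivariant surjection $\M P\otimes\M(T[2])\to\M(P[2])$
and, for a $\phi$-object $N$, an equivariant injection
$\Hom(P,N)\to\Hom_k(\M P,\M N)$. Consequently:
\begin{enumerate}[label=(\arabic*)]
\item $\M(P[2])$ has weight $\lambda$;
\item if $\M N$ has weight $\mu$, then $\Hom(P,N)$ has weight $\mu/\lambda$.
\end{enumerate}

Take a triangle $P^1\xrightarrow{d}P^0\to X\to P^1[1]$ in which $P^0\to X$ is
a minimal right $\add T$-approximation; thus $d$ is a radical morphism in
$\add T$. By uniqueness of minimal approximations and TR3, there are
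$\phi$-structures on $P^0$ and $P^1$ making the triangle invariant. Since
$\M$ identifies $\add T$ with the finitely generated projective $J$-modules,
the generalized eigenspaces split $d$ into a direct sum of maps
$d_\lambda:P^1_\lambda\to P^0_\lambda$. Each $d_\lambda$ is radical, so its
cone is nonzero unless both terms vanish. As $X$ is indecomposable, only one
$\lambda$ occurs. Now $\M X$ is a quotient of $\M P^0$, and $\M(X[1])$ embeds
in $\M(P^1[2])$ because $\M(P^0[1])=0$. By (1), $V(X)$ has weight
$w(X)=\lambda$.

Next, $w(X[1])=w(X)$. This is clear if the common summand $\M(X[1])$ of
$V(X)$ and $V(X[1])$ is nonzero. Otherwise $X\in\add T$, and it follows
from (1). Hence $\M(X'[n])$ has weight $w(X')$ for all $n$. It remains to
apply (2) to the outer terms of the equivariant exact sequence
\[
 \Hom(P^1,X'[n-1])\longrightarrow\Hom(X,X'[n])
 \longrightarrow\Hom(P^0,X'[n]).\qedhere
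\]
\end{proof}

\section{Realizable gradings}\label{sec:compare}
Let $U=\bigoplus_iU_i$ be an object of $\calC$ with a fixed decomposition
into indecomposables, which may be repeated. Put
\[
 E^n(U)=\Hom(U,U[n]),\qquad E(U)=\bigoplus_{n\in\ZZ}E^n(U).
\]
A triangle autoequivalence $\phi$, together with a $\phi$-structure on each
$U_i$, gives an operator $\phi_*$ on $E(U)$. These operators form a group
$G(U)$. It preserves composition and each space $\Hom(U_i,U_j[n])$. It
therefore preserves the socle $\ell(U_i)$ of the right $\End(U_i)$-module
$\Hom(U_i,U_i[2])\cong D\End(U_i)$, which is a line.

\begin{dfn}
Let $\sigma$ be a $\ZZ$-grading of each of the spaces $E^n(U)$. We call
$\sigma$ \emph{realizable} if $\sigma(t)\in G(U)$ for all $t\in k^\times$ and
every line $\ell(U_i)$ lies in degree $-1$.
\end{dfn}

The notion refers only to the triangulated category $\calC$, so it is
preserved by triangle equivalences. A conjugate of a realizable grading under
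$G(U)$ is realizable.

\begin{lem}\label{lem:realizable}
Let $\La$ be graded, and suppose that a lift of each $U_i$ along $\tpi$ is
given. Then the grading of $E(U)$ by the total degree $p+r$ is realizable. In
particular, the orbit grading defined by lifts along $\pi$ is realizable.
\end{lem}
\begin{proof}
The first condition is Lemma~\ref{lem:action} with $s=t$. For the second, let
$Y$ be the lift of $U_i$, and let $f'$ be a nonzero component, of bidegree
$(p,r)$, of some $f\in\ell(U_i)$. We may view $f'$ as a morphism
$Y'\to\Se Y$, where $Y'=\Se_2^{p+1}Y(-r)$. Serre duality provides
$h:Y\to Y'$ with $f'h\ne0$. As an endomorphism of $U_i$, the morphism $h$ is
homogeneous of bidegree $(-p-1,-r)$, so $fh\ne0$. Thus $h$ is not in the
radical of the local algebra $\End(U_i)$. Since homogeneous endomorphisms of
nonzero bidegree are nilpotent, $(p,r)=(-1,0)$.
\end{proof}

We can now show that a realizable grading which is compatible with the orbit
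grading of $J$ is essentially determined by its restriction to $\La$.

\begin{prp}\label{prp:compare}
Let $\La$ be basic, and decompose $T$ as $\bigoplus_i\pi(e_i\La)$ with $e_i$
primitive. Let $U=T\oplus X_1\oplus\dots\oplus X_m$, with $X_j$
indecomposable. Suppose that $\rho$ and $\sigma$ are realizable gradings of
$E(U)$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item both commute with the orbit grading on $J$, and they agree on
$J_0=\La$;
\item they have the same lowest degree on $V(X_j)$, for each $j$.
\end{enumerate}
Then for every $n\in\ZZ$ there is $g\in G(U)$ with $g\sigma g^{-1}=\rho$ on
$E^n(U)$.
\end{prp}
\begin{proof}
Let $E'$ be the finite-dimensional space $E^0(U)+E^1(U)+E^n(U)$.
Lemma~\ref{lem:tori} gives a product $g\in G(U)$ of operators $\rho(t)$ and
$\sigma(t)$ such that $g\sigma g^{-1}$ commutes with $\rho$ on $E'$. This $g$
preserves each $J_p$ and each $V(X_j)$, and on $J_0$ it equals some
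$\sigma(t)$. So $g\sigma g^{-1}$ still satisfies (a) and (b), and we may
assume that $\sigma$ commutes with $\rho$ on $E'$.

Fix $t\in k^\times$, and write $\rho(t)\sigma(t)^{-1}\in G(U)$ as $\phi_*$.
This operator is diagonalizable on $E'$. It preserves $J_{>0}$, and it is the
identity on $J_0$ and on the lines $\ell(\pi(e_i\La))$. Since $J$ is basic,
these lines span the socle of $\M(T[2])\cong DJ$. Thus
Lemmas~\ref{lem:base} and~\ref{lem:spread} apply. They show that
$w(\pi(e_i\La))=1$ and that $\phi_*$ is a scalar on each $V(X_j)$.

As this holds for all $t$, the gradings $\rho$ and $\sigma$ of $V(X_j)$
differ by a translation, and by (b) they are equal. Hence $w(X_j)=1$ for all
$j$ and $t$. By Lemma~\ref{lem:spread}, $\rho(t)\sigma(t)^{-1}$ is unipotent
on $E^n(U)$. Being diagonalizable there, it is the identity.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:main}}{1.1}}
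\label{sec:proof}
We may assume that $\La_1$ and $\La_2$ are basic. Indeed, a Morita
equivalence preserves the hypotheses. Moreover, a projective generator $P$ of
a graded algebra $B$ can be graded, and then $\End_B(P)$ is a graded algebra
with $\gr\End_B(P)\simeq\gr B$.

Use the notation $\calC$, $T$, $J$ and $\tpi$ for $\La=\La_1$. Let
$\pi':\Db(\La_2)\to\calC$ be the canonical functor followed by a triangle
equivalence $\calC_{\La_2}\to\calC$. We are free to change this equivalence,
and do so as follows. Suppose that lifts of the summands of an object $U$
along $\pi'$ define the grading $\sigma$ of $E(U)$, and let
$g=\phi_*\in G(U)$. Through the $\phi$-structures, the same objects of
$\Db(\La_2)$ are lifts of these summands along $\phi\pi'$, and as such they
define the grading $g\sigma g^{-1}$. Thus:
\begin{equation}\label{eq:replace}
 \text{we may replace $\sigma$ by any conjugate under $G(U)$.}
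\end{equation}

\medskip\noindent\emph{Step 1: the grading of $\La_1$.}
The summands $\pi(e_i\La_1)$ of $T$ are rigid, so they lift along $\pi'$ by
Lemma~\ref{lem:lift}(iii). Choose lifts, and let $\sigma$ be the resulting
grading of $E(T)$. Both $\sigma$ and the orbit grading of $E(T)$ coming from
$\Db(\La_1)$ are realizable by Lemma~\ref{lem:realizable}. By
Lemma~\ref{lem:tori} and \eqref{eq:replace}, we may assume that they commute
on $J$. Then $\sigma$ restricts to an algebra grading of $J_0=\La_1$ in which
the $e_i$ have degree zero. We give $\La_1$ this grading.

\medskip\noindent\emph{Step 2: the grading of $\La_2$.}
Decompose $\La_2=\bigoplus_jQ_j$ into indecomposable projectives, and put
\[
 X_j=\pi'Q_j,\qquad T'=\bigoplus_jX_j,\qquad U=T\oplus T'.
\]
The lifts chosen in Step~1, together with the $Q_j$, extend $\sigma$ to a
realizable grading of $E(U)$. On the other hand, each $X_j$ is rigid and has
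a lift $Y_j$ along $\tpi$. The graded modules $e_i\La_1$ and the $Y_j$ define
a second realizable grading $\rho$ of $E(U)$, by total degree.

Condition (a) of Proposition~\ref{prp:compare} holds by Step~1. Replacing
$Y_j$ by $Y_j(r)$ translates $\rho$ on $V(X_j)$ by $-r$, so we can also
arrange (b). By the proposition and \eqref{eq:replace}, we may assume that
\begin{equation}\label{eq:equal}
 \sigma=\rho\quad\text{on }E^0(U).
\end{equation}
Conditions (a) and (b) still hold after this replacement.

Put $Y=\bigoplus_jY_j$ and $W_p=\Se_2^{-p}Y(-p)$. Let $X\in\calC$ have a lift
$Z$ along $\tpi$ and a lift $Z'$ along $\pi'$. The degree-zero parts of
$\Hom(T',X[n])$ for the two resulting gradings are, respectively,
\begin{equation}\label{eq:zero}
 \bigoplus_p\Hom_{\Db(\gr\La_1)}(W_p,Z[n])
 \qquad\text{and}\qquad
 \Hom_{\Db(\La_2)}(\La_2,Z'[n])=H^n(Z').
\end{equation}
Take first $X=T'$, $Z=Y$ and $Z'=\La_2$. By \eqref{eq:equal}, the subalgebra
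$\La_2$ of $\End(T')$ is the sum of the parts of bidegree $(p,-p)$. Grade
$\La_2$ by this $p$. Then $\Hom(W_p,W_q)\cong(\La_2)_{q-p}$, compatibly with
composition. For $n\ne0$, the two spaces in \eqref{eq:zero} are isomorphic by
Proposition~\ref{prp:compare}, and the second is zero. Hence
$\Hom(W_p,W_q[n])=0$ for all $p$ and $q$. This is condition (i) of
Lemma~\ref{lem:tilting}, with $A=\La_1$ and $B=\La_2$.

\medskip\noindent\emph{Step 3: generation.}
Let $Z\in\Db(\gr\La_1)$ be indecomposable. Then $X=\tpi Z$ is indecomposable
by Lemma~\ref{lem:lift}(i). The total degree makes $\Hom(T',X)$ a graded
module over $\End(T')$ with the grading $\rho$. By \eqref{eq:equal}, this
grading of $\End(T')$ is the orbit grading coming from $\Db(\La_2)$. So
Lemma~\ref{lem:lift}(ii), applied to $\La_2$ with the trivial grading, gives
a lift $Z'$ of $X$ along $\pi'$.

The lifts $Z$ and $Z'$ extend $\rho$ and $\sigma$ to realizable gradings of
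$E(U\oplus X)$. After replacing $Z'$ by a suitable $\Se_2^mZ'$, they have the
same lowest degree on $V(X)$. Proposition~\ref{prp:compare}, applied to
$U\oplus X$, shows that the two spaces in \eqref{eq:zero} are isomorphic for
every $n$. Therefore
\[
 \bigoplus_{p,n}\Hom(W_p,Z[n])\cong\bigoplus_nH^n(Z').
\]
The right side is nonzero and finite dimensional, since $Z'$ is a nonzero
object of $\Db(\La_2)$. This is condition (ii) of Lemma~\ref{lem:tilting},
and we conclude that $\Db(\gr\La_2)\simeq\Db(\gr\La_1)$. \qed

\end{document}
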